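\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{The Chen-Rubin conjecture for quantiles of generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_p(x)$ be the $p$-quantile of the $x$-th convolution power of a generalized gamma convolution with mean $\kappa_1\leq\infty$. We prove that $m_p$ is strictly convex and that $0<m_p'(x)<\kappa_1$ for all $x>0$ and all $p\leq 1/2$. The range of $p$ is best possible whenever the variance is finite. This extends theorems of Berg and Pedersen about the median of the gamma distribution. For the gamma distribution we also show that each quantile with $p>1/2$ has exactly one inflection point.
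\end{abstract}

\section{Introduction}
Let $U$ be a non-zero positive measure on $(0,\infty)$ with $\int\log(1+1/t)\,dU(t)<\infty$. There is a convolution semigroup $\{\mu_x\}_{x>0}$ of probabilities on $[0,\infty)$ such that
\begin{equation}\label{eq:B}
\int_0^\infty e^{-zy}\,d\mu_x(y)=e^{-xB(z)},\qquad B(z)=\int_0^\infty\log\Big(1+\frac zt\Big)\,dU(t),
\end{equation}
and we call it a {\em Thorin semigroup}. Up to translation, the measures $\mu_x$ are the non-degenerate generalized gamma convolutions, that is, the weak limits of sums of independent gamma variables. The inverse Gaussian, positive stable, lognormal and Pareto distributions are examples, see \cite{Bo}. The cumulants of $\mu_1$ are
$$
\kappa_k=(k-1)!\int_0^\infty t^{-k}\,dU(t)\in(0,\infty].
$$
For $0<p<1$ the $p$-quantile $m_p(x)$ is defined by
$$
\mu_x([0,m_p(x)])=p,
$$
and $m=m_{1/2}$ is the median. If $U$ is the unit mass at $1$, then $\mu_x$ is the gamma distribution with density $e^{-y}y^{x-1}/\Gamma(x)$, and $\kappa_1=1$.

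For the gamma distribution, Chen and Rubin \cite{CR} obtained $x-1/3<m(x)<x$ and conjectured that $m(n)-n$ decreases. Proofs of the conjecture were given by Alm \cite{Alm}, Alzer \cite{A}, and Adell and Jodr\'a \cite{AJ}. Berg and Pedersen established the continuous version $0<m'(x)<1$ in \cite{BP1} and the stronger inequality $m''(x)>0$ in \cite{BP2}. These two papers are the closest to ours. For general semigroups, \cite{BP1} shows that the median is continuous and increasing. Later work includes the bounds of Lyon \cite{L1,L2} for $m$ and the asymptotic results of Pedersen \cite{Pe} for $m_p$. Pinelis \cite{Pi} determined the constants $a$ for which $\mu_x([0,x-a])$ is monotonic in $x$. All of this later work concerns the gamma distribution. Medians of sums and differences of two gamma variables of equal shape were recently studied by Gaunt and Ouimet \cite{GO}.

Our main result (Theorem \ref{thm:main}) is that for every Thorin semigroup and every $p\leq1/2$,
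$$
m_p\ \text{is strictly convex}\quad\text{and}\quad 0<m_p'(x)<\kappa_1\quad\text{for all}\quad x>0.
$$
No moment condition is needed. As a consequence, the inequality of Chen and Rubin takes the general form
$$
\kappa_1x-\frac{\kappa_3}{6\kappa_2}<m(x)<\kappa_1x
$$
when $\kappa_3<\infty$. The constant is best possible for each such semigroup (Corollary \ref{cor:gap}).

In Section \ref{sec:asymptotic} we show that the theorem fails for every $p>1/2$ as soon as $\kappa_2<\infty$. We also show that it fails for the median in two natural larger classes: the self-decomposable distributions, and those with a completely monotonic L\'evy density.

For the gamma distribution we settle the remaining values of $p$ as well. If $p>1/2$, then $m_p''$ has exactly one zero, where it changes sign from positive to negative (Theorem \ref{thm:upper}). Thus the sign of $m_p''$ is described for all quantiles of the gamma distribution.

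We shall study $m_p$ by restricting the distribution function to a tangent line of its graph. The restriction is a Laplace transform, obtained by integrating along a path of steepest descent. The essential fact about this path is the inequality $v\delta'(v)<\delta(v)$, where $\delta(v)$ is the angle between the path and the vertical at height $v$. It is proved in Section \ref{sec:delta}. The origin of the techniques is discussed in Section \ref{sec:relation}.

\section{Quantiles of Thorin semigroups}\label{sec:semigroup}
We put $F(x,y)=\mu_x((-\infty,y])$. Let $\mathcal H$ be the contour consisting of the two rays $1+re^{\pm3\pi i/4}$, $r\geq0$, oriented upwards.

\begin{prop}\label{prop:regular}
For $x,y>0$ we have
\begin{equation}\label{eq:hankel}
F(x,y)=\frac1{2\pi i}\int_{\mathcal H}e^{yz-xB(z)}\,\frac{dz}z,
\end{equation}
and the integral is holomorphic for $x\in\mathbb C$, $|\arg y|<\pi/4$. Each $m_p$ is uniquely defined, positive and real analytic, and
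\begin{equation}\label{eq:limits}
\lim_{x\to0}\frac{m_p(x)}x=0,\qquad\lim_{x\to\infty}\frac{m_p(x)}x=\kappa_1.
\end{equation}
\end{prop}
{\it Proof.} In the sector $|\arg z|\leq3\pi/4$ we have $|t+z|\geq(t+|z|)/3$, hence $|B'(z)|\leq3B'(|z|)$. Therefore $B'(z)\to0$ and $B(z)=o(|z|)$ as $z\to\infty$ in the sector. This gives the holomorphy of the integral.

At a continuity point $y>0$ of $F(x,\cdot)$, the Laplace inversion formula gives (\ref{eq:hankel}) with $\mathcal H$ replaced by the line $\Re z=1$. On this line $\Re B\geq0$. Since $B'\to0$, the integrand is $O(e^{y\Re z/2}/r)$ on the horizontal segments joining $1\pm ir$ to $\mathcal H$. We may thus replace the line by $\mathcal H$. As $F(x,\cdot)$ is monotonic and the integral is continuous, (\ref{eq:hankel}) holds for all $y>0$.

There is no mass at $0$, because $B(z)\to\infty$ as $z\to+\infty$. Hence $\mu_x$ has a real analytic density $g_x$ on $(0,\infty)$, which is positive almost everywhere. It is positive everywhere, since
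$$
g_x(y)\geq\int_{y/3}^{2y/3}g_{x/2}(y-t)g_{x/2}(t)\,dt.
$$
The implicit function theorem now shows that $m_p$ is real analytic.

The image of $\mu_x$ under $y\mapsto y/x$ has Laplace transform $e^{-xB(z/x)}$. For $z>0$ this tends to $1$ as $x\to0$ and to $e^{-\kappa_1z}$ as $x\to\infty$, and (\ref{eq:limits}) follows. \hfill$\square$

\medskip
We shall need the function
$$
A(x)=xm_p'(x)-m_p(x)=x^2\big(m_p(x)/x\big)',\qquad A'(x)=xm_p''(x).
$$
By (\ref{eq:limits}) there are arbitrarily small $x$ with $A(x)>0$. The tangent to the graph of $m_p$ at $x_1$ is the line $y=cx-a$ with $c=m_p'(x_1)$ and $a=A(x_1)$. Note that $a\geq0$ implies $c>0$.

\begin{lemma}\label{lemma:tangent}
With these values of $c$ and $a$, put $G(x)=F(x,cx-a)$. Then $G(x_1)=p$ and $G'(x_1)=0$. The numbers $G''(x_1)$ and $-m_p''(x_1)$ have the same sign. If they vanish, then $G'''(x_1)$ and $-m_p'''(x_1)$ have the same sign.
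\end{lemma}
{\it Proof.} Near $x_1$, the function $G(x)-p=F(x,cx-a)-F(x,m_p(x))$ is the product of $cx-a-m_p(x)$ and a positive analytic function. \hfill$\square$

\section{Uniform results}\label{sec:uniform}
This section contains the proof of the main result.

\begin{thm}\label{thm:main}
Let $\{\mu_x\}_{x>0}$ be a Thorin semigroup and let $0<p\leq1/2$. Then $m_p$ is strictly convex on $(0,\infty)$, and $m_p'$ increases from $0$ to $\kappa_1$. In particular
$$
0<m_p'(x)<\kappa_1\quad\text{for all}\quad x>0.
$$
If $U$ has finite support, then $m_p''(x)>0$ for all $x>0$.
\end{thm}

Until the final step of the proof we assume that $U$ has finite support. Let $N$ be its total mass and $t_*$ the smallest point of its support. We fix $c>0$ and $a\in\mathbb R$ and put
$$
x_0=\frac ac,\qquad G(x)=F(x,cx-a),\qquad\psi(z)=cz-B(z),\qquad V=\frac{\pi N}c.
$$
If $x_0<x\leq0$, then $G(x)$ is defined by (\ref{eq:hankel}). The function $\psi$ is strictly convex on $(-t_*,\infty)$ and attains its minimum there at a point $u_0$. We put $s_0=-\psi(u_0)\geq0$. The proof of the next proposition is postponed to Section \ref{sec:delta}.

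\begin{prop}\label{prop:path}
For each $v\in(0,V)$ there is exactly one $u(v)\in\mathbb R$ such that $\psi$ is real at $z(v)=u(v)+iv$. Moreover:
\begin{enumerate}
\item[(i)] $u$ extends to an even real analytic function on $(-V,V)$ with $u(0)=u_0$, and $u(v)\to-\infty$ as $v\to V$;
\item[(ii)] $s(v)=-\psi(z(v))$ has positive derivative and maps $(0,V)$ onto $(s_0,\infty)$;
\item[(iii)] $u'(v)=-\tan\delta(v)$, where $0<\delta(v)<\pi/2$, $\delta(0+)=0$ and $\delta(V-)=\pi/2$;
\item[(iv)] $v\delta'(v)<\delta(v)$ for $0<v<V$.
\end{enumerate}
\end{prop}

For $0<v<V$ we define
$$
b=av,\qquad\eps=\arg z(v)-\frac\pi2\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad\vt=b+\eps-\delta.
$$
Since $z=ive^{i\eps}/\cos\eps$ and $z'=ie^{i\delta}/\cos\delta$, we have $vz'/z=e^{i(\delta-\eps)}\cos\eps/\cos\delta$. It follows that
\begin{equation}\label{eq:phase}
v\eps'=\frac{\cos\eps\,\sin(\delta-\eps)}{\cos\delta},\qquad v\vt'=b+v\eps'-v\delta'.
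\end{equation}
Furthermore $\vt(V-)=aV=\pi Nx_0$.

The function $\log z-\int_0^1(1-e^{-\tau az})\,d\tau/\tau$ is a primitive of $e^{-az}/z$. Let $\pi w(v)$ be its imaginary part at $z(v)$, that is,
\begin{equation}\label{eq:w}
w(v)=\frac12+\frac1\pi\left(\eps-\int_0^1e^{\tau b\tan\eps}\,\frac{\sin(\tau b)}\tau\,d\tau\right).
\end{equation}
Then
\begin{equation}\label{eq:wprime}
w'(v)=\frac1\pi\,\Im\frac{e^{-az}z'}z=-\frac{e^{-au}}\pi\left|\frac{z'}z\right|\sin\vt.
\end{equation}
The limit $w(0+)$ equals $0$, $1/2$ or $1$ according as $u_0>0$, $u_0=0$ or $u_0<0$. We define $W$ on $\mathbb R$ by $W(s(v))=w(v)$ on $(s_0,\infty)$, $W=w(0+)$ on $[0,s_0]$ and $W=0$ on $(-\infty,0)$.

\begin{prop}\label{prop:key}
For $x>x_0$ we have
\begin{equation}\label{eq:key}
G(x)=\int_{[0,\infty)}e^{-xs}\,dW(s),
\end{equation}
and the integral converges absolutely.
\end{prop}
{\it Proof.} Put $y=cx-a>0$. The integrand in (\ref{eq:hankel}) is $e^{x\psi(z)-az}/z$. It is holomorphic outside $(-\infty,-t_*]$ except for a simple pole at $0$ with residue $1$. For $|\Im z|\geq V/2$ and $|z|$ large it is bounded by $e^{y\Re z}$ times a power of $|z|$. Hence $\mathcal H$ can be deformed into the path $z(v)$, $-V<v<V$, and the integral along this path converges absolutely at both ends.

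The pole contributes $0$ if $u_0>0$ and $1$ if $u_0<0$. If $u_0=0$, we indent the path at $0$ and get the contribution $1/2$ together with a principal value. In all cases, combining $v$ and $-v$ gives
$$
G(x)=w(0+)+\frac1\pi\int_0^Ve^{-xs(v)}\,\Im\frac{e^{-az(v)}z'(v)}{z(v)}\,dv,
$$
where the integrand is bounded near $v=0$. By (\ref{eq:wprime}) this is (\ref{eq:key}). \hfill$\square$

\medskip
In the rest of this section $a>0$, so that $\vt>-\pi$. The next lemma is the source of the value $1/2$ in the theorem.

\begin{lemma}\label{lemma:phase}
\begin{enumerate}
\item[(i)] If $\vt(v)\geq\pi$, then $\vt'(v)>0$.
\item[(ii)] If $\vt(v)=0$ and $w(v)\leq1/2$, then $\vt'(v)>0$.
\end{enumerate}
\end{lemma}
{\it Proof.} (i) Here $b>\pi/2+\delta$. Also
$$
2\cos\eps\sin(\delta-\eps)=\sin\delta+\sin(\delta-2\eps)\geq\sin\delta-1\geq-\cos\delta,
$$
so $v\eps'\geq-1/2$. By (\ref{eq:phase}) and Proposition \ref{prop:path}(iv) we get $v\vt'>\pi/2-1/2$.

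(ii) Suppose that $\vt=0$ and $\vt'\leq0$. Then $\delta=b+\eps$ and $0<b<\pi$. From (\ref{eq:phase}) and $v\delta'<\delta$ we obtain
$$
\cos\eps\,\sin b<\eps\cos(b+\eps).
$$
Since $\cos(b+\eps)=\cos\delta>0$, this forces $\eps>0$, and hence $b<\pi/2$. Division by $\cos\eps\cos b$ yields $\tan b<\eps(1-\tan b\tan\eps)$. With $\eta=b\tan\eps>0$ it follows that $b<\eps(1-\eta)$. The integral in (\ref{eq:w}) is therefore less than
$$
be^\eta<\eps(1-\eta)e^\eta<\eps,
$$
and so $w>1/2$. \hfill$\square$

\medskip
Let $n$ be the number of positive integers that are strictly less than $Nx_0$. We have $\vt(0+)\leq\pi/2$ and $\vt(V-)=\pi Nx_0$. By Lemma \ref{lemma:phase}(i), $\vt$ takes each of the values $\pi,2\pi,\ldots,n\pi$ exactly once, and it takes no other positive multiple of $\pi$. Let $s_1<\cdots<s_n$ be the corresponding values of $s$, and put
$$
P(s)=\prod_{k=1}^n\Big(1-\frac s{s_k}\Big).
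$$
If $n=0$, we put $P=1$ and $s_1=\infty$. From (\ref{eq:wprime}) we see that
\begin{equation}\label{eq:signs}
W'\ \text{has the sign of}\ -\vt\ \text{on}\ (s_0,s_1),\qquad PW'\leq0\ \text{on}\ (s_1,\infty).
\end{equation}

\begin{lemma}\label{lemma:interval}
For every real $q\leq1/2$, the set $I_q=\{s\in(0,s_1)\mid W(s)>q\}$ is an interval or is empty, and $W$ is not identically $q$ on $(0,s_1)$.
\end{lemma}
{\it Proof.} By (\ref{eq:signs}) and Lemma \ref{lemma:phase}(ii), each critical point of $W$ in $(s_0,s_1)$ at which $W\leq1/2$ is a strict local maximum. This proves the last assertion. If $I_q$ were not an interval, then $W$ would have a local minimum of value at most $q$ between two points of $I_q$. Since $W$ is constant on $[0,s_0]$, this minimum would lie in $(s_0,s_1)$, which is impossible. \hfill$\square$

\medskip
We now remove the oscillations of $W$ beyond $s_1$. Put
$$
G_0=G,\qquad G_k=G_{k-1}+\frac1{s_k}G_{k-1}',\quad k=1,\ldots,n.
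$$
By (\ref{eq:key}),
\begin{equation}\label{eq:Gn}
G_n(x)=\int_{[0,\infty)}P(s)e^{-xs}\,dW(s),\quad x>x_0.
\end{equation}
For all $x>0$ we also have
$$
G(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{x\psi(z)-az}\,\frac{dz}z.
$$
After $j$ differentiations with respect to $x$ the integrand is $O(|z|^{j-1-Nx})$. As $n<Nx_0$, the function $G$ is of class $C^n$ near $x_0$, and it vanishes to the left of $x_0$. Hence each $G_k$ is of class $C^{n-k}$ on $[x_0,\infty)$, and
\begin{equation}\label{eq:flat}
G_k(x_0)=0\quad(k\leq n),\qquad G_k'(x_0)=0\quad(k<n).
\end{equation}

\begin{prop}\label{prop:max}
Each $G_k$, $0\leq k\leq n$, is positive on $(x_0,\infty)$ and has the following property there:
\begin{equation}\label{eq:star}
G_k'(x)=0\ \text{ and }\ G_k(x)\leq\frac12\quad\Longrightarrow\quad G_k''(x)<0.
\end{equation}
\end{prop}
{\it Proof.} We begin with $k=n$. Suppose that $G_n'(x)=0$ and $q=G_n(x)\leq1/2$. Let $Q$ be a real polynomial of degree at most $2$, let $Q_2$ be its coefficient of $s^2$, and put
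$$
R(s)=Q(s)P(s)e^{-xs}.
$$
By (\ref{eq:Gn}), $\int R\,dW=qR(0)+Q_2G_n''(x)$. Since $R(s_1)=0$, integration by parts on $[0,s_1]$ gives
\begin{equation}\label{eq:test}
Q_2G_n''(x)=-\int_0^{s_1}R'(s)(W(s)-q)\,ds+\int_{s_1}^\infty R(s)W'(s)\,ds.
\end{equation}
If $n=0$, the last integral is absent, and the boundary term at infinity vanishes by the absolute convergence in Proposition \ref{prop:key}.

Let $\sigma_1<\sigma_2\leq s_1$ be the endpoints of $I_q$. If $I_q$ is empty, take $\sigma_1=-2$ and $\sigma_2=-1$. We claim that $\sigma_2<\infty$. Otherwise $n=0$, and we can choose $Q$ of degree $1$ with $-R'(s)=(s-\sigma_1)e^{-xs}$. Then the left-hand side of (\ref{eq:test}) is zero, while the right-hand side is positive.

We may therefore choose $Q\neq0$ satisfying the two linear conditions
$$
R'(\sigma_1)=R'(\sigma_2)=0.
$$
The function $e^{xs}R'(s)$ is a polynomial of degree $n+\deg Q$. Since $R$ vanishes at $s_1,\ldots,s_n$ and at $+\infty$, Rolle's theorem provides $n$ zeros of $R'$ in $(s_1,\infty)$. Hence $\deg Q=2$, and we normalize so that $Q_2=1$. We have then found all the zeros of $R'$, and they are simple. A zero of $Q$ in $(s_1,\infty)$ would produce one more zero of $R'$ there, counted with multiplicity. Thus $Q>0$ on $(s_1,\infty)$, and by (\ref{eq:signs}) the last integral in (\ref{eq:test}) is at most $0$.

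Since $R(s)\to+\infty$ as $s\to-\infty$, the derivative $R'$ is negative on $(-\infty,\sigma_1)$, positive on $(\sigma_1,\sigma_2)$ and negative on $(\sigma_2,s_1)$. By Lemma \ref{lemma:interval}, $R'\cdot(W-q)$ is non-negative and not identically zero on $(0,s_1)$. Hence $G_n''(x)<0$, and (\ref{eq:star}) holds for $k=n$.

We have $G_n(x_0)=0$, and $G_n(x)\to W(0)\geq0$ as $x\to\infty$. If $G_n$ were not positive on $(x_0,\infty)$, it would have an interior minimum of value at most $0$, contrary to (\ref{eq:star}).

Assume now that the assertions hold for some $k\geq1$. By (\ref{eq:flat}),
\begin{equation}\label{eq:average}
G_{k-1}(x)=\int_{x_0}^xs_ke^{-s_k(x-y)}G_k(y)\,dy>0.
\end{equation}
Suppose that $G_{k-1}'(x)=0$, $q=G_{k-1}(x)\leq1/2$ and $G_{k-1}''(x)\geq0$. Then $G_k(x)=q>0$ and $G_k'(x)\geq0$. The kernel in (\ref{eq:average}) has mass less than $1$, so $G_k(x')>q$ for some $x'\in(x_0,x)$. The minimum of $G_k$ on $[x',x]$ is attained at a point $x''\in(x',x]$, and $G_k(x'')\leq q$. We have $G_k'(x'')=0$, also if $x''=x$, because $G_k'(x)\geq0$. By (\ref{eq:star}), $x''$ is a strict local maximum of $G_k$, which is a contradiction. \hfill$\square$

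\medskip
{\it Proof of Theorem \ref{thm:main}.} Suppose first that $U$ has finite support. Lemma \ref{lemma:tangent} and Proposition \ref{prop:max} with $k=0$ show that $m_p''(x)>0$ whenever $A(x)>0$. Since $A'=xm_p''$, the function $A$ remains positive once it is positive. It is positive at arbitrarily small points, so $A>0$ and $m_p''>0$ on $(0,\infty)$.

For general $U$, approximation of the integral in (\ref{eq:B}) by finite sums gives measures $U_j$ of finite support whose functions $B_j$ converge to $B$ pointwise on $(0,\infty)$. For each $x$ the corresponding probabilities converge weakly to $\mu_x$. Their quantiles converge to $m_p(x)$, since $F(x,\cdot)$ is continuous and strictly increasing on $[0,\infty)$. Hence $m_p$ is convex.

If $m_p$ were affine on an interval, it would be affine on $(0,\infty)$ by analyticity. This is excluded because $m_p>0$ and $m_p(x)/x\to0$ as $x\to0$. So $m_p'$ is strictly increasing, and its limits at $0$ and $\infty$ are given by (\ref{eq:limits}). \hfill$\square$

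\begin{rem}
For $U$ of infinite support the proof gives strict convexity, but it does not exclude isolated zeros of $m_p''$.
\end{rem}

\section{Upper quantiles of the gamma distribution}\label{sec:upper}
In this section $U$ is the unit mass at $1$.

\begin{thm}\label{thm:upper}
Let $m_p$ be the $p$-quantile of the gamma distribution, where $1/2<p<1$. There is a number $x_p>0$ such that
$$
m_p''>0\ \text{ on }(0,x_p),\qquad m_p''<0\ \text{ on }(x_p,\infty).
$$
Thus $m_p'$ increases from $0$ to a maximum greater than $1$ and then decreases to $1$.
\end{thm}

We use $\alpha=cv\in(0,\pi)$ as the parameter on the path, and primes on $\eps$ and $\vt$ now refer to $\alpha$. Then $b=x_0\alpha$, and (\ref{eq:phase}) holds with $\alpha$ in place of $v$. Put
\begin{equation}\label{eq:T}
T(\alpha)=\frac{\alpha-\sin\alpha\cos\alpha}{\sin^2\alpha}=-(\alpha\cot\alpha)',\qquad D(\alpha)=\arctan T(\alpha).
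\end{equation}
The power series of $T$ is $2\alpha/3+\cdots$, and it has non-negative coefficients. Hence $T$ is increasing and convex on $(0,\pi)$, and $\alpha T'\geq T$. The following is also proved in Section \ref{sec:delta}.

\begin{prop}\label{prop:gamma}
For the gamma distribution we have $\delta=D(\alpha)$, and:
\begin{enumerate}
\item[(i)] $0<\alpha D'=\sin(2\alpha-2D)<D$ and $\alpha/2<D<2\alpha/3$;
\item[(ii)] $D''<0$;
\item[(iii)] for fixed $\alpha$ the angle $\eps$ increases with $c$, and $\eps=\alpha-D$ when $c=1$.
\end{enumerate}
\end{prop}

Zeros are counted with multiplicity. We shall use Descartes' rule for Laplace transforms: if $h\not\equiv0$ changes sign at most $k$ times, then $\int h(s)e^{-xs}\,ds$ has at most $k$ zeros in any open interval of absolute convergence. See \cite[Part V, Problem 80]{PS}.

\begin{lemma}\label{lemma:positive}
If $A(x_1)>0$ and $m_p''(x_1)=0$, then $m_p'''(x_1)<0$.
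\end{lemma}
{\it Proof.} We consider the tangent at $x_1$, so $a>0$. At a zero of $\vt$ we have $\eps=D-b$, and (\ref{eq:phase}) gives $\vt'=\Lambda(\alpha)$, where
$$
\Lambda(\alpha)=\frac{L(\alpha)}\alpha-D'(\alpha),\qquad L(\alpha)=b+\sin b\cos b+T(\alpha)\sin^2b,\qquad b=x_0\alpha.
$$
Let $\alpha\in(0,\pi)$ be a zero of $\Lambda$. Then $L=\alpha D'\leq1$. Since $b+\sin b\cos b$ increases with $b$ and exceeds $1$ at $\pi/4$, we have $b<\pi/4$. Consequently $b<L=\alpha D'<D<T$, and
$$
\sin b\cos b-b\cos2b=\int_0^b2y\sin2y\,dy\leq b^2\sin2b.
$$
It follows that
$$
\alpha L'-L=b\cos2b-\sin b\cos b+Tb\sin2b+(\alpha T'-T)\sin^2b\geq(T-b)\,b\sin2b>0.
$$
As $D''<0$, we conclude that $\Lambda'>0$ at every zero of $\Lambda$.

Thus there is $\alpha_*\in[0,\pi]$ such that $\Lambda<0$ on $(0,\alpha_*)$ and $\Lambda>0$ on $(\alpha_*,\pi)$. The function $\vt$ can pass from positive to negative values only at points $\alpha\leq\alpha_*$, and from negative to positive values only at points $\alpha\geq\alpha_*$. It therefore changes sign at most twice. If $n\geq1$, then $\vt>0$ just before the point corresponding to $s_1$. So by (\ref{eq:signs}), $PW'$ changes sign at most twice on $(s_0,\infty)$. By (\ref{eq:Gn}) and Descartes' rule, $G_n'$ has at most two zeros in $(x_0,\infty)$.

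For $1\leq k\leq n$ we have $s_ke^{s_kx}G_k'=(e^{s_kx}G_{k-1}')'$ and $G_{k-1}'(x_0)=0$. By Rolle's theorem, $G_k'$ has at least as many zeros in $(x_0,\infty)$ as $G_{k-1}'$. Hence $G'$ has at most two zeros there.

By Lemma \ref{lemma:tangent}, $x_1$ is a multiple zero of $G'$. It is therefore exactly double, and $G'$ has no other zero. Since $G(x_0)=0<G(x_1)$, we get $G'\geq0$ and $G'''(x_1)>0$. \hfill$\square$

\begin{lemma}\label{lemma:negative}
\begin{enumerate}
\item[(i)] If $A(x_1)=0$, then $m_p'(x_1)>1$.
\item[(ii)] If $A(x_1)\leq0$ and $m_p'(x_1)\geq1$, then $m_p'(x_1)>1$ and $m_p''(x_1)<0$.
\end{enumerate}
\end{lemma}
{\it Proof.} We again consider the tangent at $x_1$.

(i) If $a=0$ and $c\leq1$, then $-\pi<\vt\leq\alpha-2D<0$ by Proposition \ref{prop:gamma}. By (\ref{eq:wprime}) and (\ref{eq:key}) we get $G'<0$ on $(0,\infty)$, contradicting $G'(x_1)=0$.

(ii) Here $b\leq0$ and $c\geq1$, so $\vt<\pi/2$ and $\eps\geq\alpha-D>0$. If $\eps\geq D$, then $\eps'\leq0$ by (\ref{eq:phase}). If $\eps<D$, then
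$$
\cos\eps\sin(D-\eps)\leq\cos(\alpha-D)\sin(2D-\alpha).
$$
In that case $\eps'$ is at most its value for $c=1$, which is $1-D'$. In both cases $\eps'<1$.

At a point where $\vt=0$ we have $\eps\geq D$, and so $\vt'<0$. At a point where $\vt\leq-\pi$ we have
$$
-b\geq\pi+\eps-D\geq\pi+\alpha-2D>\alpha,
$$
and so $\alpha\vt'<b+\alpha<0$.

Let $J$ be the number of positive integers that are strictly less than $-x_0$. Since $\vt(\pi-)=\pi x_0$, the only multiples of $\pi$ that $\vt$ can take are $0,-\pi,\ldots,-J\pi$, and each is taken at most once. If $c=1$, the value $0$ is not taken, because $\vt\leq\alpha-2D<0$. By Descartes' rule, $G'$ has at most $J+1$ zeros in $(x_0,\infty)$, and at most $J$ if $c=1$.

For $x=0,-1,-2,\ldots$ the function $e^{-xB(z)}=(1+z)^{-x}$ is a polynomial, and the integral (\ref{eq:hankel}) equals $1$. If $J\geq1$, then $G$ takes the value $1$ at the points $0,-1,\ldots,-J$ of $(x_0,\infty)$, so $G'$ has at least $J$ negative zeros. Since $G'(x_1)=0$, we must have $c>1$, and $x_1$ is simple and is the only positive zero of $G'$. By the law of large numbers, $G(x)\to1>G(x_1)$ as $x\to\infty$. Hence $G'>0$ on $(x_1,\infty)$ and $G''(x_1)>0$. \hfill$\square$

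\medskip
{\it Proof of Theorem \ref{thm:upper}.} Suppose that $A(x_*)=0$. By Lemma \ref{lemma:negative}, $m_p'(x_*)>1$ and $m_p''(x_*)<0$. We claim that $m_p''<0$ on $[x_*,\infty)$. If not, let $x'$ be the first zero of $m_p''$ after $x_*$. On $[x_*,x']$ we have $A\leq0$, so by Lemma \ref{lemma:negative}(ii) the derivative $m_p'$ cannot reach the value $1$ there. The same lemma then gives $m_p''(x')<0$, a contradiction.

It follows that $A$ has at most one zero $x_*$, and we put $x_*=\infty$ if there is none. On $(0,x_*)$ we have $A>0$. By Lemma \ref{lemma:positive}, $m_p''$ has at most one zero in this interval, and at such a zero it changes sign from positive to negative.

The function $m_p$ is not concave near $0$, because $m_p(x)/x$ is positive and tends to $0$. It is not convex on $(0,\infty)$ by Proposition \ref{prop:sharp} below. So $m_p''$ has exactly one zero $x_p$. The limits of $m_p'$ follow from (\ref{eq:limits}). \hfill$\square$

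\section{Asymptotic results}\label{sec:asymptotic}
The behaviour at infinity shows that the hypotheses of Theorem \ref{thm:main} are needed. We start with the range of $p$.

\begin{prop}\label{prop:sharp}
If $\kappa_2<\infty$ and $p>1/2$, then $m_p'>\kappa_1$ somewhere, and $m_p$ is not convex.
\end{prop}
{\it Proof.} By the central limit theorem, $m_p(x)-\kappa_1x\to+\infty$, which gives the first assertion. If $m_p$ were convex, then (\ref{eq:limits}) would give $m_p'\leq\kappa_1$. \hfill$\square$

\medskip
Some moment condition is necessary here. For a stable semigroup of index $\beta<1$, every quantile is a multiple of the convex function $x^{1/\beta}$.

\begin{cor}\label{cor:gap}
For a Thorin semigroup with $\kappa_3<\infty$, the function $\kappa_1x-m(x)$ is strictly increasing and strictly concave, and it maps $(0,\infty)$ onto $(0,\kappa_3/(6\kappa_2))$.
\end{cor}
{\it Proof.} By Theorem \ref{thm:main} it only remains to find the limit at infinity, and we may do so along the integers. Let $\Phi$ be the standard normal distribution function. Since $\mu_1$ is not a lattice distribution, we have
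$$
F\big(n,\kappa_1n+y\sqrt{\kappa_2n}\big)=\Phi(y)+\frac{\kappa_3}{6\kappa_2^{3/2}\sqrt n}(1-y^2)\Phi'(y)+o(n^{-1/2})
$$
uniformly in $y$, see \cite[XVI.4]{F}. Setting the left-hand side equal to $1/2$ gives $m(n)-\kappa_1n\to-\kappa_3/(6\kappa_2)$. (For this classical limit see also \cite{H}.) \hfill$\square$

\medskip
For the gamma distribution the constant is $1/3$. As another example, let $Z_1,\ldots,Z_k$ be independent standard normal variables and let $\lambda_1,\ldots,\lambda_k>0$. The median $M$ of the quadratic form $\sum\lambda_jZ_j^2$ then satisfies
$$
\sum\lambda_j-\frac23\,\frac{\sum\lambda_j^3}{\sum\lambda_j^2}<M<\sum\lambda_j.
$$

The L\'evy density of a Thorin semigroup has the form $k(y)/y$ with $k$ completely monotonic. In particular $k$ is decreasing (self-decomposability), and $k(y)/y$ is completely monotonic. Neither of these weaker properties is enough, even for the discrete form of the Chen-Rubin conjecture.

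\begin{prop}
Consider the convolution semigroup without drift whose L\'evy density is either $e^{-y}$ on $(0,\infty)$ or $1/y$ on $(0,1)$. In both cases the sequence $m(n)-\kappa_1n$ is not decreasing, and $m$ is not convex.
\end{prop}
{\it Proof.} In both cases $\mu_1$ has moments of all orders, and the modulus of its characteristic function has upper limit less than $1$ at infinity. The Edgeworth expansion therefore holds uniformly to every order \cite[XVI.4]{F}. Its inversion, the Cornish-Fisher expansion \cite[26.2.49--50]{AS}, gives
$$
m(n)=\kappa_1n-\frac{\kappa_3}{6\kappa_2}+\frac Cn+o\Big(\frac1n\Big),\qquad
C=\frac{\kappa_5}{40\kappa_2^2}-\frac{\kappa_3\kappa_4}{12\kappa_2^3}+\frac{17\kappa_3^3}{324\kappa_2^4}.
$$
(For the gamma distribution $C=8/405$, in agreement with \cite{BP1}.) In the first case $\kappa_k=k!$ and $C=-1/24$. In the second case $\kappa_k=1/k$ and $C=-244/54675$. So $m(n)-\kappa_1n$ converges and is eventually smaller than its limit. Hence it is neither decreasing nor convex. \hfill$\square$

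\section{Properties of the auxiliary function $\delta$}\label{sec:delta}
It remains to prove Propositions \ref{prop:path} and \ref{prop:gamma}. We need two elementary inequalities. The first rests on Huygens' inequality
\begin{equation}\label{eq:huygens}
\tan\xi+2\sin\xi>3\xi,\quad0<\xi<\pi/2,
\end{equation}
which holds because $\cos^{-2}\xi+2\cos\xi>3$ on this interval.

\begin{lemma}\label{lemma:elementary}
Let $0<\xi\leq\pi/2$ and $d=\sin\xi$. Then
\begin{enumerate}
\item[(i)] $\sin y\leq\sin\xi+(y-\xi)\cos\xi$ for all $y\geq-2\xi$;
\item[(ii)] $T(d+\xi/2)>\tan d$, where $T$ is given by (\ref{eq:T}).
\end{enumerate}
\end{lemma}
{\it Proof.} (i) We may assume that $\xi<\pi/2$. On $[0,\pi]$ the inequality follows from concavity. It then holds for $y\geq\pi$ as well, since the right-hand side is increasing and is at least $1$ at $\pi/2$. On $[-2\xi,0]$ the sine is convex, so it is enough to check $y=-2\xi$. There the inequality is (\ref{eq:huygens}).

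(ii) Put $\alpha=d+\xi/2\in(0,\pi)$. Using $\sin\xi=d$ we find
\begin{eqnarray*}
2\cos d\,\sin^2\alpha\,\big(T(\alpha)-\tan d\big)&=&2\alpha\cos d-2\sin\alpha\cos(\xi/2)\\
&=&(2d+\xi)\cos d-\sin(d+\xi)-\sin d\\
&=&(d+\xi)\cos d-(1+\cos\xi)\sin d.
\end{eqnarray*}
We must therefore show that $\arctan\rho>\sin\xi$, where $\rho=(\xi+\sin\xi)/(1+\cos\xi)$. Both sides vanish at $\xi=0$. Since $\rho'=1+\rho\tan(\xi/2)$, we have
$$
(\arctan\rho-\sin\xi)'=\frac{(\sin\xi-\rho\cos\xi)(\rho+\tan(\xi/2))}{1+\rho^2}.
$$
This is positive, because $\sin\xi-\rho\cos\xi=(\sin\xi-\xi\cos\xi)/(1+\cos\xi)>0$. \hfill$\square$

\medskip
{\it Proof of Proposition \ref{prop:path}.} For $z=u+iv$ with $v>0$, put $\alpha_t=\arg(t+z)\in(0,\pi)$. Then $\psi(z)$ is real if and only if
\begin{equation}\label{eq:curve}
cv=\int\alpha_t\,dU(t).
\end{equation}
As a function of $u\in\mathbb R$, the right-hand side has negative derivative and decreases from $\pi N$ to $0$. So $u(v)$ exists and is unique and analytic for $0<v<V$.

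Near $(u_0,0)$ the function $\Im\psi(u+iv)/v$ is analytic and even in $v$, and it reduces to $\psi'(u)$ for $v=0$. Since $\psi''(u_0)>0$, the implicit function theorem gives the even extension with $u(0)=u_0$. In particular $u'(0)=0$. Letting $v\to V$ in (\ref{eq:curve}) forces $\alpha_t\to\pi$ on the support of $U$, so $u\to-\infty$. This proves (i).

We have $v/(t+z)=e^{-i\alpha_t}\sin\alpha_t$. On the path, (\ref{eq:curve}) therefore gives
\begin{equation}\label{eq:psider}
v\psi'(z)=\int\big(T(\alpha_t)+i\big)\sin^2\alpha_t\,dU(t),\qquad
v^2\psi''(z)=\int e^{-2i\alpha_t}\sin^2\alpha_t\,dU(t).
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote the mean with respect to the probability measure proportional to $\sin^2\alpha_t\,dU(t)$, and define $\delta\in(0,\pi/2)$ by
\begin{equation}\label{eq:tan}
\tan\delta=\langle T(\alpha_t)\rangle.
\end{equation}
Then $\psi'(z)=i|\psi'(z)|e^{-i\delta}$. Since $\psi'(z)z'=-s'$ is real and $\Im z'=1$, we get
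$$
z'=i-\tan\delta=\frac{ie^{i\delta}}{\cos\delta},\qquad s'=\frac{|\psi'(z)|}{\cos\delta}>0.
$$
As $v\to V$ we have $\psi'(z)\to c$ and $s\sim-cu\to\infty$. This proves (ii) and (iii).

Next, $\delta'=-\Im(\psi''z'/\psi')=-\Im(\psi''e^{2i\delta})/\Im\psi'$. By (\ref{eq:psider}) this becomes
\begin{equation}\label{eq:deltaprime}
v\delta'=\langle\sin(2\alpha_t-2\delta)\rangle.
\end{equation}
If $\delta>1$, then (iv) is immediate. Otherwise write $\delta=\sin\xi$ with $0<\xi\leq\pi/2$. By Jensen's inequality, (\ref{eq:tan}) and Lemma \ref{lemma:elementary}(ii),
$$
T(\langle\alpha_t\rangle)\leq\tan\delta<T(\delta+\xi/2),
$$
so that $\langle2\alpha_t-2\delta\rangle<\xi$. Since $2\alpha_t-2\delta>-2\xi$, Lemma \ref{lemma:elementary}(i) applies and yields
$$
v\delta'\leq\sin\xi+\big(\langle2\alpha_t-2\delta\rangle-\xi\big)\cos\xi\leq\sin\xi=\delta.
$$
The second inequality is strict if $\xi<\pi/2$. If $\xi=\pi/2$, equality would require $2\alpha_t-2\delta=\pi/2$ on the support of $U$, contrary to $\langle2\alpha_t-2\delta\rangle<\xi$. \hfill$\square$

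\medskip
{\it Proof of Proposition \ref{prop:gamma}.} By (\ref{eq:curve}), $\arg(1+z)=cv=\alpha$. Hence (\ref{eq:tan}) gives $\delta=D(\alpha)$, and (\ref{eq:deltaprime}) gives $\alpha D'=\sin(2\alpha-2D)$. We have $D'>0$ since $T'>0$, and $\alpha D'<D$ by Proposition \ref{prop:path}(iv). So $D/\alpha$ decreases strictly from $2/3$ to $1/2$, and (i) follows.

Put $\zeta=2\alpha-2D$, so that $2\alpha/3<\zeta<\alpha$. Differentiation of $\alpha D'=\sin\zeta$ gives
$$
\alpha^2D''=2(\alpha-\sin\zeta)\cos\zeta-\sin\zeta.
$$
This is negative if $\zeta\geq\pi/2$. If $\zeta<\pi/2$, then by (\ref{eq:huygens}) it is less than $(2\alpha-3\zeta)\cos\zeta<0$. This proves (ii).

Finally, $c(1+z)$ equals $\omega=\alpha\cot\alpha+i\alpha$, which does not depend on $c$. Hence $\eps=\arg(\omega-c)-\pi/2$ increases with $c$. Since $\psi'(z)=c(\omega-1)/\omega$ has argument $\pi/2-D$, we get $\arg(\omega-1)=\alpha+\pi/2-D$. This proves (iii). \hfill$\square$

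\section{Relation to work on bell-shaped functions}\label{sec:relation}
Integration along the path of steepest descent is a classical way of representing densities of gamma convolutions, see \cite{Bo}. For the gamma distribution and $c=1$, the function $s(v)=1-v\cot v+\log(v/\sin v)$ already occurs in \cite[Section 5]{BP1}, in the study of the inverse of $e^{-z}+z$. The case $c=1$ of Lemma \ref{lemma:negative}(ii) concerns lines of slope one and corresponds to a monotonicity result of Pinelis \cite{Pi}.

The passage from $G$ to $G_n$ is borrowed from the theory of bell-shaped functions of Kwa\'snicki \cite{K} and of Kwa\'snicki and Simon \cite{KS}. In that theory one splits off an exponential convolution factor each time a phase function crosses a multiple of $\pi$, and every such level is required to be crossed at most once. For a general Thorin semigroup we have this control only for the levels $\pi,2\pi,\ldots$ of $\vt$. At the level $0$ it is replaced by Lemma \ref{lemma:phase}(ii), which allows downward crossings only where $w>1/2$.

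\end{document}
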